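\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[centering]{geometry}
\usepackage{tcolorbox}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\inr}[1]{\left\langle #1 \right\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Normal approximation of regression quantiles in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\hat\beta$ be the quantile regression estimator computed from $m$ independent observations with $d$ covariates. We show that every linear functional of $\hat\beta$ differs from the corresponding empirical mean by a remainder of order at most
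\[
\frac{d}{m}+\frac{d^{1/4}}{m^{3/4}}.
\]
In particular, it is asymptotically normal, and its law can be estimated by resampling, as soon as $d^2/m\to0$. Earlier results for general designs required $d^3/m\to 0$, with extra logarithmic factors. The new condition cannot be weakened. Four moments of the covariates suffice, and the linear model need not be correct.

The proof rests on a scale sensitive, uniform Dvoretzky--Kiefer--Wolfowitz inequality. We apply it to a thin layer around the fitted hyperplane and find that $\hat\beta$ is rigid at the scale $d/m$.
\end{abstract}

\maketitle

\section{Introduction}

A sample quantile is not a smooth function of the data, and yet it behaves almost like an average. Fix $\tau\in(0,1)$ and set
\[
\rho(t)=\max\{\tau t,(\tau-1)t\},\qquad \psi(t)=\tau-1_{\{t<0\}}.
\]
Suppose that the density $f$ of a random variable $Y$ is positive and smooth near its $\tau$-quantile $q$, and let $\hat q$ be the $\tau$-quantile of $m$ independent copies of $Y$. Classical results of Bahadur \cite{Bah} and Kiefer \cite{Kie} show that
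\begin{equation}\label{eq:bahadur}
\hat q-q=\frac{1}{mf(q)}\sum_{i=1}^m\psi(Y_i-q)+O_{\P}(m^{-3/4}),
\end{equation}
and that the exponent $3/4$ is the correct one.

This article is about what remains of \eqref{eq:bahadur} when the quantile depends on many covariates. Let $(X_i,Y_i)_{i=1}^m$ be independent copies of $(X,Y)\in\R^d\times\R$. The \emph{quantile regression estimator} of Koenker and Bassett \cite{KB} is any measurable choice $\hat\beta$ of a minimiser of
\[
L(\beta)=\sum_{i=1}^m\rho\left(Y_i-\inr{X_i,\beta}\right);
\]
the case $\tau=\frac12$ is least absolute deviations regression. Its target is the vector $\beta^\ast$ for which $\eps=Y-\inr{X,\beta^\ast}$ satisfies
\begin{equation}\label{eq:foc}
\E\,\psi(\eps)X=0 .
\end{equation}
Denote by $f(\,\cdot\,|X)$ the conditional density of $\eps$ and put $J=\E f(0|X)XX^{\top}$. The counterpart of the error term in \eqref{eq:bahadur} is the random vector
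\[
\mathcal{E}=\hat\beta-\beta^\ast-\frac1m J^{-1}S,
\qquad\text{where}\quad S=\sum_{i=1}^m\psi(\eps_i)X_i .
\]
The usual confidence intervals for a coefficient, or for any other linear functional $\inr{v,\beta^\ast}$, are justified when $\inr{v,\mathcal{E}}$ is negligible compared with $m^{-1/2}$.

\begin{tcolorbox}
\begin{question}\label{qu:main}
How fast may $d$ grow with $m$ if $\inr{v,\hat\beta-\beta^\ast}$ is to have its classical normal limit for every choice of $v$?
\end{question}
\end{tcolorbox}

Questions of this kind go back to Huber \cite{Hub}. For smooth loss functions, He and Shao \cite{HS} obtained the condition $d^2\log d=o(m)$, and more is known in linear models with identically distributed errors \cite{Por,Mam}. For the loss $\rho$ the situation has been different. The results of Welsh \cite{Wel}, He and Shao \cite{HS}, and Pan and Zhou \cite{PZ} all require $d^3=o(m)$, with additional logarithmic factors; see also \cite{BCCF}. He, Pan, Tan and Zhou \cite{HPTZ} reach $d^{8/3}=o(m)$, but for a different estimator, obtained by smoothing $\rho$. To the best of our knowledge, the cubic condition has not been improved for $\hat\beta$ itself under a general design.

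The reason for the cube is easy to locate. Those arguments bound $|\inr{v,\mathcal{E}}|$ by $\|\mathcal{E}\|_2$, and $\|\mathcal{E}\|_2$ by the oscillation of an empirical process of indicators on a ball of radius $\sqrt{d/m}$. That oscillation is of order $(d/m)^{3/4}$, which is $o(m^{-1/2})$ only when $d^3=o(m)$. To do better, one has to show that the remainder cannot concentrate in a prescribed direction.

\subsection{The remainder in a given direction}

We work under the following conditions, in which $K\geq1$ and $\Lambda\geq0$.

\begin{assumption}\label{ass}
Equation \eqref{eq:foc} holds, and
\begin{enumerate}[(a)]
\item $\E XX^\top$ is the identity, and $\|\inr{X,u}\|_{L_4}\leq K$ for every $u\in S^{d-1}$;
\item $f(t|X)\leq K$ for every $t\in\R$, and $f(t|X)\geq 1/K$ when $|t|\leq1/K$;
\item $|f(t|X)-f(0|X)|\leq\Lambda|t|$ for every $t\in\R$.
\end{enumerate}
\end{assumption}

The first part of (a) is just a choice of coordinates. The vector $X$ need not be centred, so it may contain an intercept, and its coordinates may be dependent or discrete. The errors may be heteroscedastic, and the conditional $\tau$-quantile of $Y$ need not be linear in $X$.

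\begin{tcolorbox}
\begin{theorem}\label{thm:main}
There is a constant $C=C(K)$ for which the following holds. Under Assumption \ref{ass}, for every $m$, $d$ and $v\in S^{d-1}$,
\[
\E\min\left\{1,|\inr{v,\mathcal{E}}|\right\}\leq C\left((1+\Lambda)\frac dm+\frac{d^{1/4}}{m^{3/4}}\right).
\]
\end{theorem}
\end{tcolorbox}

The second term equals $(d/m)^{3/4}/\sqrt d$. It is what one would get if the classical bound on $\|\mathcal{E}\|_2$ were shared equally among $d$ directions, and for $d=1$ it is the rate in \eqref{eq:bahadur}. The first term reflects a bias, and it dominates when $d\geq m^{1/3}$.

To state the consequences for inference, set
\[
\sigma_v^2=\E\,\psi^2(\eps)\inr{J^{-1}v,X}^2
\]
and let $\Phi$ be the standard normal distribution function. Denote by $\hat\beta^\flat$ the estimator computed from a random subsample that retains each observation independently with probability $\frac12$. This is the Rademacher multiplier bootstrap studied in \cite{PZ}.

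\begin{corollary}\label{cor:clt}
Under Assumption \ref{ass}, for every $v\in S^{d-1}$,
\[
\sup_{t\in\R}\left|\P\left(\sqrt m\,\langle v,\hat\beta-\beta^\ast\rangle\leq t\sigma_v\right)-\Phi(t)\right|
\leq C(K)\left((1+\Lambda)\frac{d}{\sqrt m}+\left(\frac dm\right)^{1/4}\right)^{1/2}.
\]
Moreover, along any sequence of problems in which $K$ and $\Lambda$ are fixed and $d^2/m\to0$,
\[
\sup_{t\in\R}\left|\P\left(\langle v,\hat\beta^\flat-\hat\beta\rangle\leq t\,\middle|\,(X_i,Y_i)_{i=1}^m\right)-\P\left(\langle v,\hat\beta-\beta^\ast\rangle\leq t\right)\right|\to0
\]
in probability.
\end{corollary}

\subsection{Optimality}

The condition $d^2/m\to0$ cannot be relaxed, even for gaussian covariates and a correctly specified model with independent errors.

\begin{tcolorbox}
\begin{proposition}\label{prop:lower}
Let $\tau=\frac12$ and $X=(1,G)$, where $G$ is a standard gaussian vector in $\R^{d-1}$. For every $\theta>0$ there is a density $f$ with the following properties. If $\eps$ has density $f$ and is independent of $X$, then Assumption \ref{ass} holds with $K=4$ and $\Lambda=\Lambda(\theta)$. And if $d\geq\theta\sqrt m$ and $d/m\to0$, then
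\[
\liminf_{m\to\infty}\,\P\left(\hat\beta_1-\beta_1^\ast\leq-\frac dm\right)\geq0.9 .
\]
\end{proposition}
\end{tcolorbox}

A centred normal limit would keep that lower limit at most $\frac12$. Thus, for the class of distributions described in Assumption \ref{ass}, the answer to Question \ref{qu:main} is exactly $d=o(\sqrt m)$.

\begin{remark}
Our results concern random designs, one level $\tau$ and one direction $v$ at a time. Proposition \ref{prop:lower} uses asymmetric errors, and we do not determine the threshold for the subclass of symmetric ones.
\end{remark}

\subsection{Rigidity at the scale $d/m$}

The proof uses a scale sensitive bound and a wedge estimate of the kind found in the work of Bartl and Mendelson \cite{BM}. They show that the empirical distribution functions of the gaussian marginals indexed by a symmetric set $A\subset S^{d-1}$ are uniformly accurate to within
\begin{equation}\label{eq:scale}
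\Delta+\sigma\sqrt\Delta,
\end{equation}
where $\sigma^2$ is the variance of the indicator in question, and $\Delta$ is $\gamma_1(A)/m$ up to logarithmic factors. The functional $\gamma_1$ appears because the wedge between two nearby halfspaces has measure essentially proportional to their distance. Inverting \eqref{eq:scale}, they find that the empirical quantiles of all the marginals are rigid.

We use such estimates at a much smaller scale than the one on which $\hat\beta$ fluctuates. When the regression hyperplane is moved by $r$, the loss grows because of the observations that the hyperplane crosses. These lie in a wedge whose measure is of order $r$. For such a wedge $\sigma^2\sim r$, so the error \eqref{eq:scale} with $\Delta\sim d/m$ is dominated by the measure of the wedge all the way down to $r\sim d/m$. It follows that $L$ grows quadratically beyond that distance from its minimiser, and hence that one observation can move $\hat\beta$ by no more than order $d/m$. This stability allows us to replace the supremum over a ball by a variance computation in the single direction $v$.

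Since we need all directions, a Vapnik--Chervonenkis form of \eqref{eq:scale} is enough, and it does not require gaussian covariates. The difficulty is that the hyperplane is determined by the very points that have to be counted, and a union bound over its position would cost a logarithm. We avoid this loss by showing that, given the fit and the signs of the residuals, the residuals are exactly independent.

\vspace{0.5em}
Several further ingredients have precedents. The conditional independence is implicit in the finite sample density formula of \cite{KB}. Bounding a loss from below by counting points is the small-ball method \cite{Men}. The leave-two-out identity in Section \ref{sec:loo} is the classical device for bounding the variance of deleted estimates \cite{DW}, and Section \ref{sec:interp} uses the relation between degrees of freedom and covariances \cite{Efr}. The link between fitted and leave-one-out residuals in quantile regression is exploited in \cite{GCC}.

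There are also results beyond the cubic condition in structured situations. For panel data with fixed effects, the quadratic condition was reached up to logarithms in \cite{GGV}. Locally supported bases are treated in \cite{CFS}, and the expectation of the remainder is studied in \cite{VCC}. For gaussian designs with $d$ proportional to $m$, see \cite{EK,BMWX}; the latter identifies a bias of order $d/m$ in the coverage of $\hat\beta$.

\vspace{0.5em}
As for \emph{notation}, the letters $c,c_1,C,C_1,\dots$ stand for positive constants that depend only on $K$. In particular they do not depend on $\tau$ or $\Lambda$. Unnumbered constants may change from line to line. We write $B_2^d$ for the Euclidean unit ball and $t_+=\max\{t,0\}$.

\section{Preliminaries}\label{sec:prelim}

Replacing $Y$ by $\eps$, we assume from now on that $\beta^\ast=0$, and write $Z_i=(X_i,\eps_i)$. We also assume that $m\geq4$ and $d\leq m$, as Theorem \ref{thm:main} is trivial otherwise. Part (c) of Assumption \ref{ass} is not used before Section \ref{sec:together}. Note that $\E\|X\|_2^2=d$ and, by Minkowski's inequality, $\E\|X\|_2^4\leq K^4d^2$.

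We begin with the version of \eqref{eq:scale} that we need.

\begin{lemma}\label{lem:dkw}
There is an absolute constant $C_0$ such that the following holds. Let $W_1,\dots,W_m$ be independent random vectors in $\R^d$ with $\P(W_i\neq0)\leq p$, and let $\Delta\geq d/m$. With probability at least $1-\exp(-\Delta m)$, for every $u\in\R^d$ and $t>0$,
\[
\left|\frac1m\sum_{i=1}^m\left(1_{\{\inr{W_i,u}>t\}}-\P(\inr{W_i,u}>t)\right)\right|\leq C_0\left(\Delta+\sqrt{p\Delta}\right).
\]
\end{lemma}

\begin{proof}
Let $T$ be $m$ times the supremum of the left hand side; it is enough to consider rational $u$ and $t$. Halfspaces have VC-dimension $d+1$, so by chaining, their Rademacher average on $N$ fixed points is at most $C\sqrt{dN}$ (see \cite[Section 8.3]{Ver}). Only the nonzero vectors $W_i$ contribute, and their expected number is at most $pm$. By symmetrization and Jensen's inequality, $\E T\leq C\sqrt{dpm}$.

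Each summand is bounded by $1$ and has variance at most $p$. Therefore Talagrand's inequality, in the form given in \cite{KR} for variables that need not be identically distributed, shows that $T\leq C(\E T+\sqrt{pmx}+x)$ with probability at least $1-e^{-x}$. Take $x=\Delta m$.
\end{proof}

Next, we record the wedge estimate. The values $\psi(\eps-\inr{X,\beta})$ and $\psi(\eps-\inr{X,\beta'})$ differ only when $\eps$ lies between $\inr{X,\beta}$ and $\inr{X,\beta'}$. Hence
\begin{equation}\label{eq:sandwich}
\left|\psi(\eps-\inr{X,\beta})-\psi(\eps-\inr{X,\beta'})\right|\leq1_{\{|\eps-\inr{X,\beta'}|\leq|\inr{X,\beta-\beta'}|\}},
\end{equation}
and
\begin{equation}\label{eq:wedge}
\P\left(\psi(\eps-\inr{X,\beta})\neq\psi(\eps-\inr{X,\beta'})\,\middle|\,X\right)\leq K\left|\inr{X,\beta-\beta'}\right| .
\end{equation}
We will also use Knight's identity \cite{Kni}: for $y\neq0$ and $z\in\R$,
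\begin{equation}\label{eq:knight}
\rho(y-z)=\rho(y)-\psi(y)z+\left(\sgn(y)z-|y|\right)_+ .
\end{equation}

The minimiser of $L$ need not be unique or bounded, so we work with a proxy for it. Set
\[
t_0=\frac1{2K},\qquad\kappa=\frac1{16K^6},\qquad\mathcal{B}=t_0\sqrt\kappa\,B_2^d ,
\]
and note that $\mathcal B$ has diameter at most $1$. By Assumption \ref{ass}(b),
\begin{equation}\label{eq:sides}
\P(\eps>t_0\,|\,X)\geq t_0/K\qquad\text{and}\qquad\P(\eps<-t_0\,|\,X)\geq t_0/K .
\end{equation}
Let $b$ be the unique minimiser in $\mathcal{B}$ of the strictly convex function
\[
Q(\beta)=L(\beta)+\tfrac12\|\beta\|_2^2 .
\]
Denote its residuals, their signs and the set of interpolated observations by
\[
\hat\eps_i=\eps_i-\inr{X_i,b},\qquad s_i=\sgn(\hat\eps_i)\in\{-1,0,1\},\qquad I_0=\{i:s_i=0\}.
\]
A subscript $(i)$ or $(1,2)$, as in $Q_{(i)}$ or $b_{(1,2)}$, means that the object is computed without the indicated observations.

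The next two lemmas rely on the fact that a local minimiser of a convex function on $\mathcal{B}$ is a global one.

\begin{lemma}\label{lem:one}
For every $i$ there are $l_i\leq\inr{X_i,b_{(i)}}\leq u_i$, which depend only on $X_i$ and $(Z_j)_{j\neq i}$, such that $\inr{X_i,b}$ is the point of $[l_i,u_i]$ nearest to $\eps_i$. In particular, $i\in I_0$ if and only if $\eps_i\in[l_i,u_i]$, and for $i\notin I_0$,
\[
\psi(\hat\eps_i)=\psi\left(\eps_i-\inr{X_i,b_{(i)}}\right).
\]
\end{lemma}

\begin{proof}
Let $b^+$ and $b^-$ minimise $Q_{(i)}-\tau\inr{X_i,\cdot}$ and $Q_{(i)}+(1-\tau)\inr{X_i,\cdot}$ in $\mathcal{B}$, respectively. Set $u_i=\inr{X_i,b^+}$ and $l_i=\inr{X_i,b^-}$. Then
\[
\tau\inr{X_i,b^+-b_{(i)}}\geq Q_{(i)}(b^+)-Q_{(i)}(b_{(i)})\geq0,
\]
so $u_i\geq\inr{X_i,b_{(i)}}$, and in the same way $l_i\leq\inr{X_i,b_{(i)}}$.

On the open set $\{\beta:\eps_i>\inr{X_i,\beta}\}$ the functions $Q$ and $Q_{(i)}-\tau\inr{X_i,\cdot}$ differ by a constant. Hence that set contains $b$ if and only if it contains $b^+$, and in that case $b=b^+$. In other words, $\hat\eps_i>0$ exactly when $\eps_i>u_i$, and then $\inr{X_i,b}=u_i$. Likewise, $\hat\eps_i<0$ exactly when $\eps_i<l_i$, and then $\inr{X_i,b}=l_i$. In the remaining case $\inr{X_i,b}=\eps_i$.
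\end{proof}

Let $\mathcal{F}$ be the $\sigma$-algebra generated by $(X_i)_{i=1}^m$, the signs $(s_i)_{i=1}^m$ and $(\eps_i)_{i\in I_0}$.

\begin{lemma}\label{lem:indep}
The vector $b$ is $\mathcal{F}$-measurable. Conditionally on $\mathcal{F}$, the variables $(\eps_i)_{i\notin I_0}$ are independent, and the density of $\eps_i$ is proportional to the restriction of $f(\,\cdot\,|X_i)$ to the half-line $\{t:s_i(t-\inr{X_i,b})>0\}$.
\end{lemma}

\begin{proof}
Fix $\omega\in\{-1,0,1\}^m$, put $I=\{i:\omega_i=0\}$, and let $b_\omega$ be the minimiser in $\mathcal{B}$ of
\[
Q_\omega(\beta)=\sum_{i\in I}\rho(\eps_i-\inr{X_i,\beta})-\sum_{i\notin I}\psi(\omega_i)\inr{X_i,\beta}+\tfrac12\|\beta\|_2^2 .
\]
Observe that $b_\omega$ depends only on $(X_i)_{i=1}^m$ and $(\eps_i)_{i\in I}$. The difference $Q-Q_\omega$ is constant on the open set
\[
\left\{\beta:\omega_i(\eps_i-\inr{X_i,\beta})>0\text{ for every }i\notin I\right\}.
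\]
If that set contains either $b$ or $b_\omega$, it follows that $b=b_\omega$. Consequently, $b=b_\omega$ on the event $\{s=\omega\}$, and
\[
\{s=\omega\}=\bigcap_{i\in I}\left\{\eps_i=\inr{X_i,b_\omega}\right\}\cap\bigcap_{i\notin I}\left\{\omega_i(\eps_i-\inr{X_i,b_\omega})>0\right\}.
\]
Once $(X_i)_{i=1}^m$ and $(\eps_i)_{i\in I}$ are fixed, this is a product event in the independent variables $(\eps_i)_{i\notin I}$. The claim follows because there are finitely many $\omega$.
\end{proof}

\section{Rigidity of the minimiser}\label{sec:rigid}

Set $c_1=\kappa/(128K)$ and let
\[
R=\sup\left\{\|\beta-b\|_2:\beta\in\mathcal{B},\ Q(\beta)-Q(b)<c_1m\|\beta-b\|_2^2\right\},
\]
with $R=0$ if there is no such $\beta$. Thus $Q$ grows quadratically beyond distance $R$ from its minimiser.

\begin{proposition}\label{prop:rigid}
We have $\E R^2\leq C(d/m)^2$.
\end{proposition}

\begin{proof}
Since $R\leq1$, we may assume that $d\leq c_2m$, where $c_2$ satisfies $C_0(c_2+\sqrt{c_2})\leq\kappa/2$.

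\vspace{0.5em}\noindent
\emph{Step 1: the growth of $Q$ is a counting problem.}
We claim that for $\beta\in\mathcal{B}$,
\begin{equation}\label{eq:growth}
Q(\beta)-Q(b)\geq\sum_{i\notin I_0}\left(s_i\inr{X_i,\beta-b}-|\hat\eps_i|\right)_+ .
\end{equation}
Indeed, by \eqref{eq:knight}, subtracting the sum from $Q$ replaces the terms with $i\notin I_0$ by affine functions. The result is convex and agrees with $Q$ near $b$, so it is minimised in $\mathcal{B}$ at $b$.

\vspace{0.5em}\noindent
\emph{Step 2: many points can be crossed in every direction.}
Let
\[
I_1=\{i\notin I_0:|\inr{X_i,b}|\leq t_0\},\qquad I_1(u)=\{i\in I_1:s_i\inr{X_i,u}>\tfrac12\},
\]
and let $\Omega\in\mathcal{F}$ be the event that $|I_1(u)|\geq\kappa m$ for every $u\in S^{d-1}$. We show that
\begin{equation}\label{eq:omega}
\P(\Omega)\geq1-2\exp(-c_2m).
\end{equation}

Put $W_i=\sgn(\eps_i)1_{\{|\eps_i|>t_0\}}X_i$. By the Paley--Zygmund inequality, $\P(|\inr{X,u}|>\frac12)\geq1/(2K^4)$, and together with \eqref{eq:sides} this gives $\P(\inr{W_i,u}>\frac12)\geq4\kappa$. By Chebyshev's inequality, $\P(|\inr{X,\beta}|>t_0)\leq\kappa$ for $\beta\in\mathcal{B}$. Apply Lemma \ref{lem:dkw} to $(W_i)$ and to $(X_i)$, with $p=1$ and $\Delta=c_2$. With probability at least $1-2\exp(-c_2m)$, for all $u\in S^{d-1}$ and $\beta\in\mathcal{B}$,
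\[
\left|\{i:\inr{W_i,u}>\tfrac12\}\right|\geq3\kappa m\qquad\text{and}\qquad\left|\{i:|\inr{X_i,\beta}|>t_0\}\right|\leq2\kappa m .
\]
Take $\beta=b$. An index that is in the first set but not in the second satisfies $|\eps_i|>t_0\geq|\inr{X_i,b}|$. Hence $s_i=\sgn(\eps_i)\neq0$ and $i\in I_1(u)$, which proves \eqref{eq:omega}.

\vspace{0.5em}\noindent
\emph{Step 3: a thin layer contains its share of those points.}
Let $0<r\leq t_0$ and $i\in I_1$. The half-line in Lemma \ref{lem:indep} has its endpoint in $[-t_0,t_0]$, so its $f(\,\cdot\,|X_i)$-measure is between $t_0/K$ and $1$. Its initial segment of length $r$ has measure between $r/K$ and $Kr$. Therefore
\[
r/K\leq\P\left(|\hat\eps_i|\leq r\,\middle|\,\mathcal{F}\right)\leq2K^3r .
\]
Conditionally on $\mathcal{F}$, the vectors $s_iX_i1_{\{i\in I_1,\,|\hat\eps_i|\leq r\}}$ are independent. We apply Lemma \ref{lem:dkw} to them with $p=2K^3r$ and $\Delta=c_3r$, where $c_3$ satisfies $C_0(c_3+\sqrt{2K^3c_3})\leq\kappa/(2K)$. Thus, if $r\geq d/(c_3m)$, then on $\Omega$ and with conditional probability at least $1-\exp(-c_3rm)$,
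\begin{equation}\label{eq:layer}
\left|\{i\in I_1(u):|\hat\eps_i|\leq r\}\right|\geq\frac{\kappa rm}{2K}\qquad\text{for every }u\in S^{d-1}.
\end{equation}

\vspace{0.5em}\noindent
\emph{Step 4: inversion.}
Suppose that \eqref{eq:layer} holds, and let $\beta\in\mathcal{B}$ satisfy $4r\leq\|\beta-b\|_2\leq8r$. For $u=(\beta-b)/\|\beta-b\|_2$, every index counted in \eqref{eq:layer} contributes at least $r$ to \eqref{eq:growth}. Hence
\[
Q(\beta)-Q(b)\geq\frac{\kappa r^2m}{2K}\geq c_1m\|\beta-b\|_2^2 .
\]
Now let $4d/(c_3m)\leq t\leq1$. If \eqref{eq:layer} holds for all the values $r=2^jt/4\leq t_0$ with $j\geq0$, then $R\leq t$, because the diameter of $\mathcal{B}$ is less than $4t_0$. By the union bound,
\[
\P(R>t)\leq2\exp(-c_2m)+\sum_{j\geq0}\exp(-c_32^jtm/4)\leq C\exp(-ctm),
\]
and the claim follows by integrating this estimate.
\end{proof}

By the definition of $R$, for every $\ell\geq0$ and $\beta\in\mathcal{B}$,
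\begin{equation}\label{eq:perturb}
Q(\beta)\leq Q(b)+\ell\|\beta-b\|_2\quad\Longrightarrow\quad\|\beta-b\|_2\leq R+\frac{\ell}{c_1m}.
\end{equation}
This has three consequences. Naturally, the first two apply to the samples of sizes $m-1$ and $m-2$ as well.

\begin{lemma}\label{lem:conseq}
The following hold.
\begin{enumerate}[(i)]
\item $\E\|b\|_2^2\leq Cd/m$.
\item For every $i$, $\|b-b_{(i)}\|_2\leq R_{(i)}+C\|X_i\|_2/m$.
\item There is an event $\mathcal{A}$ with $\P(\mathcal{A}^c)\leq Cd/m$ on which $b$ is in the interior of $\mathcal{B}$, and every minimiser $\hat\beta$ of $L$ in $\R^d$ satisfies $\|\hat\beta-b\|_2\leq R+C/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), note that $-S$ is a subgradient of $Q$ at $0$, so $Q(0)\leq Q(b)+\|S\|_2\|b\|_2$. By \eqref{eq:perturb}, $\|b\|_2\leq R+\|S\|_2/(c_1m)$. Moreover, $\E\|S\|_2^2\leq md$ by \eqref{eq:foc}.

For (ii), the function $Q-Q_{(i)}$ is $\|X_i\|_2$-Lipschitz, and therefore
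\[
Q_{(i)}(b)\leq Q_{(i)}(b_{(i)})+\|X_i\|_2\|b-b_{(i)}\|_2 .
\]
Now apply \eqref{eq:perturb} to $Q_{(i)}$.

For (iii), let $\mathcal{A}=\{\|b\|_2+R+1/(c_1m)<t_0\sqrt\kappa\}$. The bound on $\P(\mathcal{A}^c)$ follows from (i), Proposition \ref{prop:rigid} and Chebyshev's inequality. Since $Q-L$ is $1$-Lipschitz on $\mathcal{B}$, \eqref{eq:perturb} shows that every minimiser of $L$ in $\mathcal{B}$ is within distance $R+1/(c_1m)$ of $b$. On $\mathcal{A}$ all of these are interior points, and so they minimise $L$ in $\R^d$. The set of minimisers in $\R^d$ is convex and misses the boundary of $\mathcal{B}$; hence it contains no other points.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Fix $a\in S^{d-1}$, put $w_i=\inr{a,X_i}$, and for $\beta\in\R^d$ let
\[
g_\beta(X,\eps)=\inr{a,X}\big(\psi(\eps-\inr{X,\beta})-\psi(\eps)\big),\qquad h(\beta)=\E g_\beta(X,\eps).
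\]
The wedge estimate \eqref{eq:wedge} and H\"older's inequality give
\begin{equation}\label{eq:gh}
|h(\beta)-h(\beta')|\leq K\|\beta-\beta'\|_2\qquad\text{and}\qquad\E g_\beta^2\leq K^3\|\beta\|_2 .
\end{equation}
Most of the work goes into the next statement, which involves no smoothness of the density.

\begin{proposition}\label{prop:score}
Under parts (a) and (b) of Assumption \ref{ass},
\[
\E\,1_{\mathcal{A}}\left|h(\hat\beta)+\frac1m\inr{a,S}\right|\leq C\left(\frac dm+\frac{d^{1/4}}{m^{3/4}}\right).
\]
\end{proposition}

Let us first reduce it to three estimates. On $\mathcal{A}$ the point $b$ is an unconstrained minimiser of $Q$. Hence there are $\alpha_i\in[\tau-1,\tau]$, with $\alpha_i=\psi(\hat\eps_i)$ for $i\notin I_0$, such that $\sum_{i}\alpha_iX_i=b$. By Lemma \ref{lem:one},
\[
\left|\sum_{i=1}^mw_i\,\psi\left(\eps_i-\inr{X_i,b_{(i)}}\right)\right|\leq1+\sum_{i\in I_0}|w_i| .
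\]
Setting
\[
\xi_i=g_{b_{(i)}}(Z_i)-h(b_{(i)}),
\]
the $i$-th term on the left is $w_i\psi(\eps_i)+\xi_i+h(b_{(i)})$. It follows from \eqref{eq:gh} that on $\mathcal{A}$,
\begin{equation}\label{eq:decomp}
\left|mh(b)+\inr{a,S}\right|\leq1+\sum_{i\in I_0}|w_i|+\left|\sum_{i=1}^m\xi_i\right|+K\sum_{i=1}^m\|b-b_{(i)}\|_2 .
\end{equation}
The last sum is controlled by Lemma \ref{lem:conseq}. The other two are the subject of Sections \ref{sec:interp} and \ref{sec:loo}.

\subsection{The interpolated observations}\label{sec:interp}

A regression quantile typically interpolates $d$ observations, but these might be the ones with the largest values of $|w_i|$. The next lemma shows that on average they are not.

\begin{lemma}\label{lem:interp}
We have $\E\sum_{i\in I_0}|w_i|\leq Cd$.
\end{lemma}

\begin{proof}
Let $\P_i$ and $\E_i$ denote probability and expectation conditionally on $X_i$ and $(Z_j)_{j\neq i}$, and put $\chi_i=1_{\{\eps_i>0\}}-\P_i(\eps_i>0)$. By Lemma \ref{lem:one}, $\inr{X_i,b}=l_i+\int_{l_i}^{u_i}1_{\{\eps_i>t\}}\,dt$. Therefore
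\begin{align*}
\E_i\,\chi_i\inr{X_i,b}
&=\int_{l_i}^{u_i}\P_i(\eps_i>\max\{t,0\})\,\P_i(\eps_i\leq\min\{t,0\})\,dt\\
&\geq(t_0/K)^2\,\big|[l_i,u_i]\cap[-t_0,t_0]\big| ,
\end{align*}
where the inequality follows from \eqref{eq:sides}.

The interval $[l_i,u_i]$ contains $\inr{X_i,b_{(i)}}$. Thus, if $|\inr{X_i,b_{(i)}}|\leq t_0/2$, the length on the right is at least $\min\{u_i-l_i,t_0/2\}$. On the other hand, $\P_i(i\in I_0)\leq\min\{K(u_i-l_i),1\}$. Hence, in all cases,
\[
\P_i(i\in I_0)\leq C\,\E_i\,\chi_i\inr{X_i,b}+C\inr{X_i,b_{(i)}}^2 .
\]
Multiplying by $|w_i|$ and summing,
\[
\E\sum_{i\in I_0}|w_i|\leq C\,\E\Big\langle\sum_{i=1}^m|w_i|\chi_iX_i,\,b\Big\rangle+C\sum_{i=1}^m\E|w_i|\inr{X_i,b_{(i)}}^2 .
\]
The vectors $|w_i|\chi_iX_i$ are independent and centred, and $\E w_i^2\|X_i\|_2^2\leq K^4d$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:conseq}(i), the first term is at most $C\sqrt{md}\sqrt{d/m}=Cd$. Since $X_i$ and $b_{(i)}$ are independent, the second term is at most $Cm\,\E\|b_{(1)}\|_2^2\leq Cd$.
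\end{proof}

\subsection{The leave-one-out sum}\label{sec:loo}

Each $\xi_i$ is centred, and the issue is the correlation between two of them. Adding one observation changes the sign of another's residual with probability of order $d/m$, so a direct use of the Cauchy--Schwarz inequality would bound the correlation by $d/m$. That is far too weak. The point is that a correlation requires each of the two observations to affect the other, and this makes the bound quadratic.

\begin{lemma}\label{lem:loo}
We have $\E\xi_1^2\leq C\sqrt{d/m}$ and $|\E\xi_1\xi_2|\leq C(d/m)^2$.
\end{lemma}

\begin{proof}
Since $b_{(1)}$ is independent of $Z_1$, \eqref{eq:gh} gives $\E\xi_1^2\leq K^3\E\|b_{(1)}\|_2$. The first claim now follows from Lemma \ref{lem:conseq}(i).

\vspace{0.5em}\noindent
\emph{Step 1.}
Write $b'=b_{(1,2)}$ and $\xi_j'=g_{b'}(Z_j)-h(b')$ for $j=1,2$. Integrating first in $Z_2$ shows that $\E\xi_1'\xi_2=\E\xi_1'\xi_2'=0$, and by symmetry $\E\xi_1\xi_2'=0$. Therefore
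\[
\E\xi_1\xi_2=\E(\xi_1-\xi_1')(\xi_2-\xi_2').
\]

Fix $Z_3,\dots,Z_m$ and denote by $\E'$ the expectation in $(Z_1,Z_2)$. Let $\delta_1=b_{(2)}-b'$ and $\delta_2=b_{(1)}-b'$, so that $\delta_j$ is a function of $Z_j$ alone. By Lemma \ref{lem:conseq}(ii),
\[
\|\delta_j\|_2\leq D_j:=R_{(1,2)}+C\|X_j\|_2/m .
\]
Note that $D_j$ does not depend on $\eps_j$, and that
\[
(\E'D_j^4)^{1/4}\leq D:=R_{(1,2)}+C\sqrt d/m .
\]
Set $\eps_j'=\eps_j-\inr{X_j,b'}$ and
\[
U_1=|w_1|1_{\{|\eps_1'|\leq|\inr{X_1,\delta_2}|\}},\qquad U_2=|w_2|1_{\{|\eps_2'|\leq|\inr{X_2,\delta_1}|\}} .
\]
By \eqref{eq:sandwich} and \eqref{eq:gh}, $|\xi_1-\xi_1'|\leq U_1+KD_2$ and $|\xi_2-\xi_2'|\leq U_2+KD_1$. Hence, by symmetry,
\begin{align*}
\E'\left|(\xi_1-\xi_1')(\xi_2-\xi_2')\right|
&\leq\E'U_1U_2+2K\,\E'U_1D_1+K^2\,\E'D_1D_2\\
&=(1)+(2)+(3).
\end{align*}
Clearly $(3)\leq K^2D^2$. Given $X_1$ and $Z_2$, the density of $\eps_1'$ is bounded by $K$, and so
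\[
(2)\leq4K^2\,\E'|w_1|\,|\inr{X_1,\delta_2}|\,D_1\leq4K^4D\,\E'\|\delta_2\|_2\leq4K^4D^2 .
\]

\vspace{0.5em}\noindent
\emph{Step 2.}
The two indicators in $(1)$ are dependent, because $\delta_j$ varies with $\eps_j$. To separate them, we distinguish according to which of $|\eps_1'|$ and $|\eps_2'|$ is larger. With $V=\inr{X_1,\delta_2}$, symmetry and an integration in $\eps_1$ yield
\[
(1)\leq2\,\E'|w_1w_2|1_{\{|\eps_2'|\leq|\eps_1'|\leq|V|\}}\leq4K\,\E'|w_1w_2|\,|V|\,1_{\{|V|\geq|\eps_2'|\}} .
\]
Next, integrate in $X_1$ with $Z_2$ fixed. We have $\|w_1\|_{L_4}\leq K$ and $\|V\|_{L_4}\leq KD_2$, and thus
\[
\E_{X_1}|w_1|\,|V|\,1_{\{|V|\geq|\eps_2'|\}}\leq\min\left\{\E_{X_1}|w_1V|,\frac{\E_{X_1}|w_1V^3|}{|\eps_2'|^2}\right\}\leq K^4\min\left\{D_2,\frac{D_2^3}{|\eps_2'|^2}\right\}.
\]
Finally, $D_2$ depends only on $X_2$, the density of $\eps_2'$ given $X_2$ is bounded by $K$, and $\int_\R\min\{D_2,D_2^3/t^2\}\,dt=4D_2^2$. It follows that
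\[
(1)\leq16K^6\,\E'|w_2|D_2^2\leq16K^6D^2 .
\]
We conclude that $|\E\xi_1\xi_2|\leq C\,\E D^2$, which is at most $C(d/m)^2$ by Proposition \ref{prop:rigid}.
\end{proof}

\subsection{Combining the estimates}\label{sec:together}

\begin{proof}[Proof of Proposition \ref{prop:score}]
The variables $\xi_i$ are exchangeable, so by Lemma \ref{lem:loo},
\[
\E\left|\sum_{i=1}^m\xi_i\right|\leq\left(m\,\E\xi_1^2+m^2|\E\xi_1\xi_2|\right)^{1/2}\leq C\left((md)^{1/4}+d\right).
\]
By Lemma \ref{lem:conseq}(ii) and Proposition \ref{prop:rigid}, $\E\sum_i\|b-b_{(i)}\|_2\leq Cd$. Inserting these bounds and Lemma \ref{lem:interp} in \eqref{eq:decomp} proves the claim with $b$ in place of $\hat\beta$. To pass to $\hat\beta$, note that by \eqref{eq:gh} and Lemma \ref{lem:conseq}(iii),
\[
\E\,1_{\mathcal{A}}|h(\hat\beta)-h(b)|\leq K\left(\E R+C/m\right)\leq Cd/m .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
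The eigenvalues of $J$ lie in $[1/K,K]$. Set $\lambda=\|J^{-1}v\|_2\leq K$ and $a=J^{-1}v/\lambda$. Since
\[
h(\beta)=-\E\inr{a,X}\int_0^{\inr{X,\beta}}f(t|X)\,dt,
\]
Assumption \ref{ass}(c) implies that
\[
|h(\beta)+\inr{Ja,\beta}|\leq\Lambda\,\E|\inr{a,X}|\inr{X,\beta}^2\leq\Lambda K^2\|\beta\|_2^2 .
\]
As $\inr{v,\mathcal{E}}=\lambda\big(\langle Ja,\hat\beta\rangle-\frac1m\inr{a,S}\big)$, we obtain
\[
|\inr{v,\mathcal{E}}|\leq K\left|h(\hat\beta)+\frac1m\inr{a,S}\right|+\Lambda K^3\|\hat\beta\|_2^2 .
\]
By Lemma \ref{lem:conseq} and Proposition \ref{prop:rigid}, $\E\,1_{\mathcal{A}}\|\hat\beta\|_2^2\leq Cd/m$ and $\P(\mathcal{A}^c)\leq Cd/m$. The theorem now follows from Proposition \ref{prop:score}.
\end{proof}

\section{Proof of Proposition \ref{prop:lower}}

As before, $\beta^\ast=0$. For a positive integer $k$, to be chosen at the end, let
\[
f(t)=\left(\frac12+\frac14\sin(2\pi kt)\right)1_{[-1,1]}(t).
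\]
This density has median zero and takes values in $[\frac14,\frac34]$ on $[-1,1]$. Hence Assumption \ref{ass} holds with $K=4$ and $\Lambda=\pi k/2$. In particular, the constant in Proposition \ref{prop:score} does not depend on $k$.

\vspace{0.5em}\noindent
\emph{Step 1: $\|\hat\beta\|_2$ is not too small.}
Condition on $(X_i)_{i=1}^m$ and on the signs of the $\eps_i$. This fixes $S$ and the vector $\beta=S/(300m)$, and leaves each $|\eps_i|$ with a density bounded by $\frac32$. By \eqref{eq:knight},
\[
L(\beta)-L(0)=-\inr{S,\beta}+\sum_{i=1}^m\left(\sgn(\eps_i)\inr{X_i,\beta}-|\eps_i|\right)_+ ,
\]
and the conditional expectation of the sum is at most $\frac34\sum_i\inr{X_i,\beta}^2$.

Since $X$ is subgaussian and $d/m\to0$, we have $\|\sum_iX_iX_i^\top\|_{\rm op}\leq2m$ with probability tending to one \cite[Theorem 4.6.1]{Ver}. By Markov's inequality, with probability at least $0.99-o(1)$,
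\[
L(\beta)-L(0)\leq-\inr{S,\beta}+150m\|\beta\|_2^2=-\frac{\|S\|_2^2}{600m}.
\]
At the same time, $L(\beta)-L(0)\geq L(\hat\beta)-L(0)\geq-\|S\|_2\|\hat\beta\|_2$ by convexity. Hence $\|\hat\beta\|_2\geq\|S\|_2/(600m)$ on that event. The last $d-1$ coordinates of $S$ are independent centred gaussians with variance $m/4$, and $d\to\infty$. Thus, for an absolute constant $c_4$,
\begin{equation}\label{eq:norm.lower}
\P\left(\|\hat\beta\|_2^2\geq c_4d/m\right)\geq0.99-o(1).
\end{equation}

\vspace{0.5em}\noindent
\emph{Step 2: the curvature of $h$ creates a bias.}
The distribution function $F$ of $\eps$ satisfies
\[
\left|F(t)-\frac12-\frac t2-\frac{\pi k}4t^2\right|\leq C(k)|t|^3\qquad\text{for every }t\in\R .
\]
Let $a$ be the first coordinate vector. Then $h(\beta)=\frac12-\E F(\inr{X,\beta})$, while $\E\inr{X,\beta}=\beta_1$ and $\E\inr{X,\beta}^2=\|\beta\|_2^2$. Therefore, when $\|\beta\|_2$ is small enough in terms of $k$,
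\begin{equation}\label{eq:curv}
\frac{\beta_1}2\leq-h(\beta)-\frac{\pi k}8\|\beta\|_2^2 .
\end{equation}
By Lemma \ref{lem:conseq}, $\|\hat\beta\|_2\to0$ in probability, so \eqref{eq:curv} applies to $\hat\beta$ with probability $1-o(1)$.

For large $m$ we have $d\geq m^{1/3}$, and the bound in Proposition \ref{prop:score} is at most $Cd/m$. By Chebyshev's inequality, with probability at least $0.99$,
\[
\frac{|S_1|}{m}\leq\frac5{\sqrt m}\leq\frac{5d}{\theta m}.
\]
Thus $|h(\hat\beta)|\leq(C_1+5/\theta)\,d/m$ with probability at least $0.98-o(1)$, where $C_1$ is an absolute constant. Combining this with \eqref{eq:norm.lower} and \eqref{eq:curv}, with probability at least $0.97-o(1)$,
\[
\frac{\hat\beta_1}2\leq\left(C_1+\frac5\theta-\frac{\pi kc_4}8\right)\frac dm .
\]
It remains to choose $k=k(\theta)$ for which the bracket is at most $-\frac12$.
\qed

\section{Proof of Corollary \ref{cor:clt}}

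The variables $\zeta_i=\psi(\eps_i)\inr{J^{-1}v,X_i}$ are independent and centred, with variance $\sigma_v^2$ and $\E\zeta_i^4\leq C$. By \eqref{eq:sides}, $\E(\psi^2(\eps)|X)\geq t_0/(4K)$, and so $\sigma_v\geq c$. We have
\[
\sqrt m\,\langle v,\hat\beta-\beta^\ast\rangle=\frac1{\sqrt m}\sum_{i=1}^m\zeta_i+\sqrt m\inr{v,\mathcal{E}} .
\]
Set $\gamma=(1+\Lambda)d/\sqrt m+(d/m)^{1/4}$; we may assume that $\gamma\leq1$. By Theorem \ref{thm:main} and Markov's inequality,
\[
\P\left(\sqrt m\,|\inr{v,\mathcal{E}}|>\sqrt\gamma\right)\leq C\sqrt\gamma .
\]
The first claim follows from the Berry--Esseen theorem, because $\Phi$ is Lipschitz and $m^{-1/2}\leq\sqrt\gamma$.

For the second claim, let $\eta_i\in\{0,1\}$ indicate whether the $i$-th observation is retained, and put $N=\sum_i\eta_i$. Conditionally on $(\eta_i)_{i=1}^m$, the subsample consists of $N$ independent copies of $(X,Y)$. Since $N/m\to\frac12$ in probability, Theorem \ref{thm:main} gives
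\[
\langle v,\hat\beta^\flat-\beta^\ast\rangle=\frac1N\sum_{i=1}^m\eta_i\zeta_i+o_{\P}(m^{-1/2})=\frac2m\sum_{i=1}^m\eta_i\zeta_i+o_{\P}(m^{-1/2}).
\]
Subtracting the expansion of $\langle v,\hat\beta-\beta^\ast\rangle$,
\[
\sqrt m\,\langle v,\hat\beta^\flat-\hat\beta\rangle=\frac1{\sqrt m}\sum_{i=1}^m(2\eta_i-1)\zeta_i+o_{\P}(1).
\]
By Markov's inequality, the conditional probability, given the sample, that the error term exceeds any fixed positive number tends to zero in probability. The bound on the fourth moments implies that $\frac1m\sum_i\zeta_i^2-\sigma_v^2\to0$ and $m^{-3/2}\sum_i|\zeta_i|^3\to0$ in probability. Applying the Berry--Esseen theorem conditionally on the sample, the Kolmogorov distance between the conditional law of $\sqrt m\,\langle v,\hat\beta^\flat-\hat\beta\rangle/\sigma_v$ and $\Phi$ tends to zero in probability. Together with the first claim, this completes the proof.
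\qed

\begin{thebibliography}{99}

\bibitem{Bah} R.~R. Bahadur. A note on quantiles in large samples. \emph{Ann. Math. Statist.} 37, 1966.

\bibitem{BMWX} Y.~Bai, S.~Mei, H.~Wang and C.~Xiong. Understanding the under-coverage bias in uncertainty estimation. \emph{NeurIPS}, 2021.

\bibitem{BM} D.~Bartl and S.~Mendelson. Empirical approximation of the gaussian distribution in $\R^d$. arXiv:2309.02013, 2023.

\bibitem{BCCF} A.~Belloni, V.~Chernozhukov, D.~Chetverikov and I.~Fern\'andez-Val. Conditional quantile processes based on series or many regressors. \emph{J. Econometrics} 213, 2019.

\bibitem{CFS} M.~D. Cattaneo, Y.~Feng and B.~Shigida. Uniform estimation and inference for nonparametric partitioning-based M-estimators. Preprint, 2024.

\bibitem{DW} L.~Devroye and T.~J. Wagner. Distribution-free inequalities for the deleted and holdout error estimates. \emph{IEEE Trans. Inform. Theory} 25, 1979.

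\bibitem{Efr} B.~Efron. The estimation of prediction error: covariance penalties and cross-validation. \emph{J. Amer. Statist. Assoc.} 99, 2004.

\bibitem{EK} N.~El Karoui, D.~Bean, P.~J. Bickel, C.~Lim and B.~Yu. On robust regression with high-dimensional predictors. \emph{Proc. Natl. Acad. Sci. USA} 110, 2013.

\bibitem{GGV} A.~F. Galvao, J.~Gu and S.~Volgushev. On the unbiased asymptotic normality of quantile regression with fixed effects. \emph{J. Econometrics} 218, 2020.

\bibitem{GCC} I.~Gibbs, J.~J. Cherian and E.~J. Cand\`es. Correcting the coverage bias of quantile regression. Preprint, 2025.

\bibitem{HPTZ} X.~He, X.~Pan, K.~M. Tan and W.-X. Zhou. Smoothed quantile regression with large-scale inference. \emph{J. Econometrics} 232, 2023.

\bibitem{HS} X.~He and Q.-M. Shao. On parameters of increasing dimensions. \emph{J. Multivariate Anal.} 73, 2000.

\bibitem{Hub} P.~J. Huber. Robust regression: asymptotics, conjectures and Monte Carlo. \emph{Ann. Statist.} 1, 1973.

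\bibitem{Kie} J.~Kiefer. On Bahadur's representation of sample quantiles. \emph{Ann. Math. Statist.} 38, 1967.

\bibitem{KR} T.~Klein and E.~Rio. Concentration around the mean for maxima of empirical processes. \emph{Ann. Probab.} 33, 2005.

\bibitem{Kni} K.~Knight. Limiting distributions for $L_1$ regression estimators under general conditions. \emph{Ann. Statist.} 26, 1998.

\bibitem{KB} R.~Koenker and G.~Bassett. Regression quantiles. \emph{Econometrica} 46, 1978.

\bibitem{Mam} E.~Mammen. Asymptotics with increasing dimension for robust regression with applications to the bootstrap. \emph{Ann. Statist.} 17, 1989.

\bibitem{Men} S.~Mendelson. Learning without concentration. \emph{J. ACM} 62, 2015.

\bibitem{PZ} X.~Pan and W.-X. Zhou. Multiplier bootstrap for quantile regression: non-asymptotic theory under random design. \emph{Inf. Inference} 10, 2021.

\bibitem{Por} S.~Portnoy. Asymptotic behavior of $M$ estimators of $p$ regression parameters when $p^2/n$ is large. II. Normal approximation. \emph{Ann. Statist.} 13, 1985.

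\bibitem{Ver} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem{VCC} S.~Volgushev, S.-K. Chao and G.~Cheng. Distributed inference for quantile regression processes. \emph{Ann. Statist.} 47, 2019.

\bibitem{Wel} A.~H. Welsh. On $M$-processes and $M$-estimation. \emph{Ann. Statist.} 17, 1989.

\end{thebibliography}

\end{document}
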